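\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\Ad}{{\mathcal A}}
\newcommand{\gen}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ms}{{\mathsf m}}

\begin{document}
\title{Exit Probabilities of Constrained Random Walks\\
Representing Arbitrary Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the constrained random walk of a stable Jackson network with $d\ge2$
nodes, and let $p_n(x)$ be the probability that, from state $x$, the total
population reaches $n$ before it reaches $0$. Sezer proposed to approximate
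$p_n$ by a hitting probability of the transient walk that results from removing
one constraint. Among Jackson networks, exponential decay of the relative error
has been established for tandem queues and for two parallel queues. We prove it
for every stable Jackson network: if the constraint of a bottleneck node $b$ is
removed, the relative error is at most $n^Ce^{-cx(b)}$. For every choice of
removed constraints and every nonzero scaled initial point below the exit
boundary, we give a necessary and sufficient condition for exponential decay. It
shows that Sezer's suggestion to use the largest of the $d$ approximations is
correct in the interior of the state space and fails in general on its boundary.
We also determine $p_n(x)$ for all $x$, up to a power of $n$, as the maximum of
finitely many explicit $\log$-linear functions. In the interior, a fixed linear
combination of these functions approximates $p_n$ with exponentially small
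relative error. Stability is the only assumption on the rates.
\end{abstract}

\section{Introduction}

Let $X$ be the random walk on $\Z_+^d$ that records the queue lengths of a stable
Jackson network. Write $|x|=\sum_jx(j)$, let $\tau_n$ be the first time that
$|X|=n$, and set
\[
p_n(x)\doteq P_x(\tau_n<\tau_0).
\]
This is the probability that a shared buffer of size $n$ fills up before the
network empties. Let $\rho$ be the largest utilization rate, and call the nodes
that attain it {\em bottlenecks}. For a fixed $x\ne0$ the exponential decay rate
of $p_n(x)$ is $\log(1/\rho)$ \cite{GK}. More precisely, $p_n(x)$ has order
$n^{m-1}\rho^n$, where $m$ is the number of bottlenecks \cite{B,BLS}.

Sezer \cite{S15} introduced a way to obtain much finer approximations. Seen from
the corner $ne_i$ of the exit boundary, $X$ converges to a transient walk $Y$
whose $i^{th}$ coordinate is unconstrained. The probability that $Y$ ever reaches
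the exit boundary, written $P_{T^i_n(x)}(\tau<\infty)$ in \cite{S15} and
$W^i_n(x)$ here, serves as the approximation of $p_n(x)$. For two tandem queues,
\cite{S15,S18} prove that $W_n^1(x_n)$ has exponentially small relative error when
$x_n=\lfloor n\xi\rfloor$ and $\xi(1)>0$. \"Unl\"u and Sezer \cite{US} treat two
parallel queues under two further conditions on the rates, and Ba\c{s}o\u{g}lu
Kabran and Sezer \cite{KS} treat two Markov modulated tandem queues. Tandem
networks of any length are covered by \cite{S21}, for $\xi$ outside an explicit
region. For general networks, \cite[subsection 7.1]{S15} asks which corner should
be used and suggests $\max_iW_n^i$. To our knowledge this has remained open, even
for two nodes with general routing. We answer it for all stable Jackson networks.

The answer is given in terms of one $\log$-linear function for each nonempty set
$S$ of nodes. Let $q_S(j)$ be the probability that a customer at node $j$ visits
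$S$ before leaving the network, with $q_S=1$ on $S$. With $\lambda$ the arrival
rates, $\mu$ the service rates and $R$ the routing matrix, define
\begin{equation}\label{e:h}
r_S\doteq\frac{\lambda\cdot q_S}{\mu\cdot(q_S-Rq_S)},\qquad
h_S(x)\doteq r_S^{\,n}\prod_{j=1}^d\big(1+(r_S^{-1}-1)q_S(j)\big)^{x(j)},\qquad
h\doteq\max_Sh_S.
\end{equation}
Theorem \ref{t:order} says that
\[
c\,h(x)\le p_n(x)\le n^Ch(x),\qquad 0<|x|<n.
\]
This gives the large deviations rate from every initial point. For tandem queues
and for two parallel queues it is the rate found in \cite{S15,S21,US}. Our main
estimate is Theorem \ref{t:error}, which contains the bound
\begin{equation}\label{e:main}
\frac{|p_n(x)-W^b_n(x)|}{p_n(x)}\le n^Ce^{-cx(b)},\qquad 0<|x|<n,
\end{equation}
for every bottleneck $b$. So one corner, chosen independently of $x$, works
outside a layer of width $O(\log n)$. The order of this width cannot be reduced.
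Theorem \ref{t:iff} determines exactly which corners work at which scaled initial
points, and hence where $\max_iW^i_n$ works. It shows in particular that the
region of \cite{S21} is sharp.

For tandem networks with distinct service rates, \cite{S15,S21} express $W^1_n$
as a finite sum of $\log$-linear functions. Theorem \ref{t:formula} gives a
counterpart for arbitrary networks. There are a family $\Ad$ of sets and
constants $c_S$, depending only on the network, such that
\[
p_n(x)=\big(1+O(e^{-cn})\big)\sum_{S\in\Ad}c_Sh_S(x)
\]
when $x/n$ ranges over a compact subset of the open simplex.

Several ingredients come from earlier work. Piecewise affine subsolutions for
overflow problems are developed in \cite{DSW,DW}, and Lyapunov functions are
built from the routing chain in \cite{IT}. Lower bounds from subharmonic
functions appear in \cite{US}. The control of the error by events in which $X$
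meets several boundaries in a prescribed order is due to \cite{S15,S21} in the
tandem case. Section \ref{s:formula} combines an exponential change of measure
with Markov additive structure, as McDonald \cite{M} does for the overflow of a
single node. The new tool is in Section \ref{s:balayage}. On the boundary
$\{x(j)=0\}$, the failure of a $\log$-linear function to be superharmonic is
controlled by a second such function, obtained by balayage of the routing chain
at $j$. Iteration gives an infinite tree of functions. We show that $h$ dominates
all of them and that their total weight is polynomial in $n$.

Sections \ref{s:error}, \ref{s:iff} and \ref{s:formula} prove Theorems
\ref{t:error}, \ref{t:iff} and \ref{t:formula}. Section \ref{s:examples} gives
examples.

\section{Definitions}

Let $d\ge2$, $\N\doteq\{1,\dots,d\}$ and $\N_0\doteq\N\cup\{0\}$. Let $e_j$ be the
unit vectors and $e_0\doteq0$. The increments $I_1,I_2,\dots$ are independent,
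and equal $e_k-e_j$ with probability $p(j,k)$, $j\ne k\in\N_0$. Such an increment
has {\em origin} $j$ and {\em destination} $k$. The matrix $p$ is irreducible and
has zero diagonal. Step $k$ is {\em blocked at} $j\in\N$ if $I_k$ has origin $j$
and $X_{k-1}(j)=0$. In that case $X_k=X_{k-1}$; otherwise the step is
{\em executed} and $X_k=X_{k-1}+I_k$. We write $\gen f(x)\doteq\E_xf(X_1)-f(x)$.

For $j\in\N$ set $\lambda_j\doteq p(0,j)$, $\mu_j\doteq\sum_{k\in\N_0}p(j,k)$ and
$R(j,k)\doteq p(j,k)/\mu_j$. As a matrix, $R$ is indexed by $\N\times\N$. Let
$\nu=\lambda+\nu R$, $\rho_j\doteq\nu_j/\mu_j$ and $\rho\doteq\max_j\rho_j$. We
assume $\rho<1$. For $x\in{\mathbb R}^d$ and $S\subset\N$ we write
$x(S)\doteq\sum_{j\in S}x(j)$, $|x|\doteq x(\N)$ (a signed sum), and $x|_S$ for
the restriction to $S$. Let $A_n\doteq\{x\in\Z^d_+:|x|\le n\}$. The buffer size
$n$ is at least $3$. The letters $c,C$ denote positive constants that may change
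from line to line and, unless stated otherwise, depend only on $p$.

For a nonempty $a\subset\N$, let $\bar X=\bar X^a$ be the walk with the same
increments for which no step is blocked at the nodes of $a$. Define
\[
W_n^a(x)\doteq P_x\big(|\bar X^a_k|=n\text{ for some }k\ge0\big),\qquad
W_n^i\doteq W_n^{\{i\}}.
\]
The process $Y$ of \cite{S15} is $\bar X^{\{i\}}$ with the coordinate $x(i)$
replaced by $n-x(i)$.

A {\em route} is a sequence $J=(j_1,\dots,j_l)$ of distinct nodes such that
$p(j_i,j_{i+1})>0$ for $1\le i\le l$, where $j_{l+1}\doteq0$. It is a route
{\em from $a$} if $j_1\in a$. We also regard $J$ as a set.

For $q\in{\mathbb R}^d$ put $q(0)\doteq0$ and $u_q\doteq q-Rq$. Then
$\nu\cdot u_q=\lambda\cdot q$. The vector $u_S\doteq u_{q_S}$ is nonnegative and
vanishes off $S$. Hence $r_S=\nu\cdot u_S/\mu\cdot u_S$ is an average of the
$\rho_j$, $j\in S$. The {\em closure} of $S$ is $\bar S\doteq\{j:q_S(j)=1\}$, and
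$\Cl$ is the family of nonempty sets with $\bar S=S$. Since $q_{\bar S}=q_S$, we
have $h=\max_{S\in\Cl}h_S$. We set $q_\emptyset\doteq0$.

We use three known facts about stable Jackson walks. They hold in every dimension
$d\ge1$, and also when the increment $0$ has positive probability.
\begin{enumerate}
\item[(F1)] The stationary law is $\pi(x)=\prod_j(1-\rho_j)\rho_j^{x(j)}$. The
time reversal is a Jackson walk, and it can move a customer from $k$ to $j$ only
if $p(j,k)>0$ \cite{K}.
\item[(F2)] The return time to $0$ has a finite exponential moment \cite{FMMS}.
An excursion from $0$ visits $x$ with probability at least $e^{-C|x|}$, so
$P_x(\tau_0>k)\le Ce^{C|x|-ck}$. By the cycle formula for $\pi$, also
$P_\pi(\tau_0>k)\le Ce^{-ck}$.
\item[(F3)] The probability that an excursion from $0$ reaches level $n$ lies
between $cn^{m-1}\rho^n$ and $Cn^{m-1}\rho^n$; see \cite{B} and
\cite[Propositions 1 and 2]{BLS}.
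\end{enumerate}

\begin{lemma}\label{l:move}
Let $0<|x|,|y|<n$. A prescribed sequence of at most $C\sum_j|x(j)-y(j)|$
increments of positive probability takes $X$ from $x$ to $y$ without visiting the
levels $0$ and $n$. For each $j$, a sequence of this kind of length at most
$C(1+x(j))$ leads from $x$ back to $x$ and contains a step blocked at $j$.
\end{lemma}
\begin{proof}
By irreducibility, a customer can be brought to any node, or removed from any
nonempty node, in at most $d$ steps. As long as both insertions and removals
remain to be done, insert if the level is $1$ and remove otherwise. After that
the level moves monotonically to $|y|$. For the second claim, if $x(j)>0$, go to
$x-x(j)e_j+e_k$ with $k\ne j$, make a blocked step and return.
\end{proof}

\section{Balayage of $\log$-linear functions}\label{s:balayage}

\begin{theorem}\label{t:order}
For $x\in\Z_+^d$ with $0<|x|<n$ we have $c\,h(x)\le p_n(x)\le n^Ch(x)$.
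\end{theorem}

The proof is at the end of the section. Let $Q\doteq\{q\in[0,1]^d:u_q\ge0\}$.
For $q\in Q$ and $M>1$ put $z(j)\doteq1+(M-1)q(j)$, $j\in\N_0$, and
\begin{equation}\label{e:F}
F_{q,M}(x)\doteq M^{-n}\prod_jz(j)^{x(j)}
=M^{-(n-|x|)}\prod_j\Big(q(j)+\frac{1-q(j)}M\Big)^{x(j)}.
\end{equation}
Thus $h_S=F_{q_S,1/r_S}$. On $A_n$ the function $F_{q,M}$ is at most $1$,
nondecreasing in $q$ and nonincreasing in $M$. It is strictly decreasing in $M$
if $|x|<n$. From $\nu\cdot u_q=\lambda\cdot q$ and
$\sum_{k\in\N_0}p(j,k)(z(k)-z(j))=-(M-1)\mu_ju_q(j)$ we get
\begin{equation}\label{e:LF}
\gen F_{q,M}(x)=(M-1)F_{q,M}(x)
\Big(g_0(q,M)+\sum_{j:\,x(j)=0}\frac{\mu_ju_q(j)}{z(j)}\Big),
\end{equation}
where, for $0\le\epsilon<1$,
\[
g_\epsilon(q,M)\doteq\sum_ju_q(j)
\Big(\nu_j-\frac{(1-\epsilon)\mu_j}{z(j)}-\frac{\epsilon\mu_j}M\Big).
\]
For $q\ne0$, $g_\epsilon(q,M)$ is strictly increasing in $M$, nonpositive at
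$M=1/\rho$ and positive for large $M$. Let $M_\epsilon(q)\ge1/\rho$ be its root.
It is continuous in $q$, and $M_\epsilon\le M_0$. Since
\begin{equation}\label{e:gS}
g_\epsilon(q_S,M)=(\mu\cdot u_S)(r_S-1/M),
\end{equation}
we have $M_\epsilon(q_S)=1/r_S$, and $\gen h_S\ge0$ by \eqref{e:LF}. Let $\bar M$
be the maximum of $M_0$ on the compact set $Q_1\doteq\{q\in Q:\max_jq(j)=1\}$.

\subsection{The extremal functions}

\begin{proposition}\label{p:vertex}
There is $\epsilon_0\in(0,1-\rho)$ such that, if $0\le\epsilon\le\epsilon_0$,
$q\in Q-\{0\}$ and $g_\epsilon(q,M)\ge0$, then $F_{q,M}\le h$ on $A_n$.
\end{proposition}
\begin{proof}
Since $h_\N=1$ on level $n$, we may fix $x$ with $|x|<n$. Replacing $q$ by
$q/\max_jq(j)$ preserves $g_\epsilon\ge0$ and does not decrease $F_{q,M}$. So it
suffices to show that a maximizer $q$ of $F_{q,M_\epsilon(q)}(x)$ over $Q_1$ has
the form $q_S$.

Let $M=M_\epsilon(q)$, $E\doteq\{j:u_q(j)>0\}$ and $E_0\doteq E\cup\{0\}$. Let
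$\omega(l,\cdot)$ be the law of the first point of $E_0$ visited, from time $0$
on, by a customer starting at $l\in\N_0$. As $u_q=0$ off $E$,
\begin{equation}\label{e:ext}
z(l)=\sum_{i\in E_0}\omega(l,i)z(i),\qquad l\in\N_0.
\end{equation}
Therefore $E_1\doteq\{j\in E:q(j)=1\}$ is nonempty. If $E_1=E$, then $q=q_E$.

Suppose instead that there is $k\in E-E_1$. For $(s,t)$ near
$(\log M,\log z(k))$ define $z'$ on $E_0$ by $z'=e^s$ on $E_1$, $z'(k)=e^t$, and
$z'=z$ elsewhere. Extend it by \eqref{e:ext}, and set $M'=e^s$ and
$q'=(z'-1)/(M'-1)$. By continuity $q'\in Q_1$, and $u_{q'}$ has support $E$. Each
$z'(l)$ is a nonnegative combination of $1,e^s,e^t$. Hence $\log F_{q',M'}(x)$ is
convex in $(s,t)$. Moreover
\begin{align}
(M'-1)g_\epsilon(q',M')
&=\sum_{j,i\in E_0}\hat p(j,i)\Big(\frac{z'(i)}{z'(j)}-1\Big)\notag\\
&\quad+\epsilon\sum_{j\in E}\sum_{l\in\N_0}p(j,l)\big(z'(j)-z'(l)\big)
\Big(\frac1{z'(j)}-\frac1{M'}\Big),\label{e:convex}
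\end{align}
where $\hat p(j,i)\doteq\sum_lp(j,l)\omega(l,i)$ is irreducible on $E_0$. In the
variables $\log z'(j)$, $j\in E$, the Hessian of the first sum at $z'=z$ is the
form
\[
v\mapsto\sum_{j,i\in E_0}\hat p(j,i)\frac{z(i)}{z(j)}\big(v(i)-v(j)\big)^2,
\qquad v(0)=0.
\]
Since $1\le z\le M\le\bar M$ and there are finitely many sets $E$, this form is
uniformly positive definite. The Hessian in $(s,t)$ of the second sum is
uniformly bounded. So for $\epsilon\le\epsilon_0$, with $\epsilon_0$ depending
only on $p$, \eqref{e:convex} has a positive definite Hessian at the base point,
where its value is $0$.

Take a line through the base point along which the derivative of
\eqref{e:convex} vanishes there. At nearby points on both sides,
$g_\epsilon(q',M')>0$, that is, $M_\epsilon(q')<M'$. By convexity,
$F_{q',M'}(x)\ge F_{q,M}(x)$ on at least one side. There
$F_{q',M_\epsilon(q')}(x)>F_{q,M}(x)$, a contradiction.
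\end{proof}

From now on $\epsilon\doteq\epsilon_0/2$, $M(q)\doteq M_\epsilon(q)$ and
$M(0)\doteq\infty$.

\subsection{Balayage at a node}

For $q\in Q$ let $B_jq\doteq q-u_q(j)e_j$. This replaces $q(j)$ by $(Rq)(j)$, and
$B_jq\in Q$. Clearly
\begin{equation}\label{e:same}
F_{q,M}(x)=F_{B_jq,M}(x)\quad\text{if }x(j)=0.
\end{equation}
Let $Q_*$ consist of the vectors obtained from some $q_S$ by finitely many (possibly
zero) operations $B_j$. For $q\in Q_*$ put
\[
S(q)\doteq\{j:q(j)=1\},\qquad \Lambda(q)\doteq\sum_j\big(q(j)-q_{S(q)}(j)\big).
\]
An operation $B_j$ that leaves $S(q)$ unchanged does not decrease
$\min\{1-q(k):k\in\N_0-S(q)\}$. One that removes $j$ from $S(q)$ multiplies this
minimum by no less than the smallest positive routing probability, and there are
at most $d$ of those. Hence
\begin{equation}\label{e:gap}
q(j)\le1-c\quad\text{for }q\in Q_*,\ j\notin S(q).
\end{equation}
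With $S=S(q)$, the vector $q-q_S$ vanishes on $S$ and equals
$(\mathrm{Id}-R|_{S^c\times S^c})^{-1}u_q|_{S^c}$ on $S^c$. It is therefore
nonnegative, so $S$ is empty or in $\Cl$, and
$u_q(S^c)\le\Lambda(q)\le Cu_q(S^c)$.

A {\em pair} is an element $\alpha=(q,M)$ of $Q_*\times[\rho^{-1/2},\bar M]$. By
\eqref{e:gap}, every pair satisfies
\begin{equation}\label{e:slack}
g_{2\epsilon}(q,M)-g_\epsilon(q,M)=g_\epsilon(q,M)-g_0(q,M)
=\epsilon\sum_j\mu_ju_q(j)\Big(\frac1{z(j)}-\frac1M\Big)\ge c\Lambda(q).
\end{equation}
Write $(q',M')\preceq(q,M)$ if $q'\le q$ and either $M'=M$, or
\begin{equation}\label{e:witness}
M'=M(q'')\le M\quad\text{for some }q''\in Q_*\text{ with }q''\ge q'.
\end{equation}
This relation is transitive. In case \eqref{e:witness}, Proposition
\ref{p:vertex} gives $F_{q',M'}\le F_{q'',M(q'')}\le h$ on $A_n$.

\begin{proposition}\label{p:tree}
For each pair $\alpha$ there are countably many pairs $\alpha_w\preceq\alpha$ and
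weights $\gamma_w\ge0$ with $\sum_w\gamma_w\le n^C$ such that
\[
\E_xF_\alpha(X_\sigma)\le\sum_w\gamma_wF_{\alpha_w}(x)
\]
for all $x\in A_n$ and all stopping times $\sigma\le\tau_n\wedge\tau_0$. In
particular,
\begin{equation}\label{e:prop}
\E_xF_\alpha(X_\sigma)\le n^C\big(F_\alpha(x)+h(x)\big),\qquad
\E_xh(X_\sigma)\le n^Ch(x).
\end{equation}
\end{proposition}
\begin{proof}
Let $\alpha=(q,M)$ and let $w$ range over the finite words in the alphabet $\N$.
Define $\alpha_w=(q_w,M_w)$ by
\[
\alpha_\emptyset\doteq(q,M\wedge M(q)),\qquad
\alpha_{wj}\doteq(B_jq_w,M_w\wedge M(B_jq_w)).
\]
(In this proof the subscript $\emptyset$ is the empty word.) Then
$\alpha_w\preceq\alpha$ and $g_\epsilon(\alpha_w)\le0$. Write
$F_w=F_{\alpha_w}$ and $u_w=u_{q_w}$. By \eqref{e:LF}, \eqref{e:same},
\eqref{e:slack} and monotonicity in $M$, there are constants $c_1,C_1$ with
\[
\gen F_w\le-c_1\Lambda(q_w)F_w+C_1\sum_ju_w(j)F_{wj}\quad\text{on }A_{n-1}.
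\]
Put $\ell_w\doteq\Lambda(q_w)+1/n\in[1/n,d+1]$, and define $\gamma_\emptyset=1$,
$c_1\ell_{wj}\gamma_{wj}=C_1u_w(j)\gamma_w$.

To bound the total weight, let
$\psi_w\doteq\gamma_w\ell_w^{k_1+1}n^{k_2\#S(q_w)}$, with constants $k_1,k_2$ to
be chosen, and let $t=u_w(j)/\ell_w$. If $j\notin S(q_w)$, then
$S(q_{wj})=S(q_w)$ and $\ell_{wj}=(1-t)\ell_w$, so
\[
\psi_{wj}=\frac{C_1}{c_1}\,t(1-t)^{k_1}\psi_w\le\frac{C_1}{c_1k_1}\psi_w.
\]
If $j\in S(q_w)$, then either $\gamma_{wj}=0$ or $j$ is removed from $S(q_w)$.
Since $t\le n$,
\[
\psi_{wj}\le\frac{C_1}{c_1}\,n\big((d+1)n\big)^{k_1}n^{-k_2}\psi_w.
\]
Choose $k_1$ and then $k_2$ so that $\psi_{wj}\le\psi_w/(2d)$ in both cases. Then
$\sum_w\psi_w\le2\psi_\emptyset$, which gives $\sum_w\gamma_w\le n^C$.

Let $\Phi\doteq\sum_w\gamma_wF_w$. Then $F_\alpha\le\Phi$ on $A_n$, and on
$A_{n-1}$
\[
\gen\Phi\le-c_1\sum_w\gamma_w\Lambda(q_w)F_w
+c_1\sum_{w\ne\emptyset}\gamma_w\ell_wF_w\le\frac{c_1}n\Phi.
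\]
Thus $(1+c_1/n)^{-k}\Phi(X_k)$, stopped at $\tau_n$, is a supermartingale. By
(F2) there is an integer $C_2$ with $P_x(\tau_0>C_2n)\le\bar M^{-n}\le\Phi(x)$ on
$A_n$. Splitting according to whether $\sigma\le C_2n$ gives
$\E_xF_\alpha(X_\sigma)\le(e^{c_1C_2}+1)\Phi(x)$. Absorb the constant into the
weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Since $h=1$ on level $n$, \eqref{e:prop} with $\sigma=\tau_n\wedge\tau_0$ is the
upper bound. Since $h_S$ is subharmonic and at most $1$, we have
$h_S(y)\le p_n(y)+r_S^n$. If $y(S)\ge1$, then $r_S^n\le r_Sh_S(y)$, so
$p_n(y)\ge(1-r_S)h_S(y)$. By Lemma \ref{l:move}, such a $y$ can be reached from
$x$ in at most $C$ prescribed steps. Hence
$p_n(x)\ge cp_n(y)\ge ch_S(x)$.
\end{proof}

\section{Convergence - upper bound on the relative error}\label{s:error}

For nonempty $a\subset\N$ and $x\in A_n$ define
\begin{equation}\label{e:Delta}
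\Delta_n^a(x)\doteq\min\Big\{\log\frac{h(x)}{h_S(x)}+x(J\cap S):\
S\in\Cl,\ J\text{ a route from }a\Big\}.
\end{equation}
Note that $0\le\Delta_n^a\le Cn$.

\begin{theorem}\label{t:error}
For every nonempty $a\subset\N$ and $x\in\Z_+^d$ with $0<|x|<n$,
\[
|p_n(x)-W_n^a(x)|\le n^Ce^{-c\Delta^a_n(x)}p_n(x).
\]
If $b$ is a bottleneck, then $\Delta_n^{\{b\}}(x)\ge cx(b)$, so \eqref{e:main}
holds.
\end{theorem}

We begin with a comparison. Drive two walks by the same increments. Suppose that
every coordinate constrained for the second is also constrained for the first,
and that the second starts at least as high as the first in these coordinates.
By induction this order persists, and the second walk executes every step that
the first executes. So the level of the first minus the level of the second is
nondecreasing. When $\bar X_0=X_0$, this shows that $\bar X_k(j)\ge X_k(j)$ for
$j\notin a$, and that
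\[
D_k\doteq|X_k|-|\bar X_k|
\]
is nonnegative and nondecreasing.

\begin{lemma}\label{l:W0}
We have $W_n^a(0)\le Cn^{m-1}\rho^n$. For every state $y$ of $\bar X$ with
$|y|<n$, $W^a_n(y)\le W^a_{n-|y|}(0)\le W_1^a(0)<1$.
\end{lemma}
\begin{proof}
Start $X$ and $\bar X$ at $0$, and fix a route $J$ from $a$. At each visit of $X$
to $0$, with probability at least $c$ the next increments are
$e_{j_2}-e_{j_1},\dots,-e_{j_l}$. These are blocked for $X$ and executed by
$\bar X$, so $D$ increases. Hence for each $i\ge0$ the expected number of visits
of $X$ to $0$ with $D=i$ is at most $C$. During an excursion that starts at such
a visit, $|\bar X|$ can reach $n$ only if $|X|$ reaches $n+i$. Summing (F3) over
$i$ gives the first claim.

Comparing the initial states $|y|e_{j_1}$ and $y$ gives
$W_n^a(y)\le W^a_{n-|y|}(0)$. Finally, $i$ repetitions of the above increments
take $\bar X$ from $0$ to $-ie_{j_1}$ without raising its level. From there it
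reaches level $1$ with probability $W^a_{i+1}(0)$, which is less than $1$ for
large $i$.
\end{proof}

For a route $J=(j_1,\dots,j_l)$ let $s_0\doteq0$, and let $s_i$ be the first step
after $s_{i-1}$ at which $X$ is blocked at $j_i$. Define
\[
\Gamma_J\doteq\{s_l<\tau_n<\tau_0\}.
\]

\begin{proposition}\label{p:events}
For $0<|x|<n$, with $J$ ranging over the routes from $a$,
\[
c\max_JP_x(\Gamma_J)-Cn^{m-1}\rho^n\le p_n(x)-W_n^a(x)\le\sum_JP_x(\Gamma_J).
\]
\end{proposition}
\begin{proof}
Let $\bar\tau_n$ be the hitting time of level $n$ for $\bar X$. Then
$\bar\tau_n\ge\tau_n$ and
\[
p_n(x)-W^a_n(x)=P_x(\tau_n<\tau_0,\ \bar\tau_n=\infty)
-P_x(\tau_0<\tau_n\le\bar\tau_n<\infty).
\]
Since $|\bar X_{\tau_0}|\le0$, the last probability is at most $Cn^{m-1}\rho^n$
by Lemma \ref{l:W0}.

Call a step {\em extra} if it is blocked for $X$ and executed by $\bar X$. On the
first event $D_{\tau_n}>0$, so some extra step before $\tau_n$ has destination
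$0$. An extra step with origin $j\notin a$ requires $\bar X(j)>X(j)$, so it is
preceded by an extra step with destination $j$. Trace such steps backwards until
the origin is in $a$, and erase loops. This gives a route $J$ from $a$ for which
$\Gamma_J$ occurs, and proves the upper bound.

For the lower bound, condition on the path of $X$ and on the origins of all steps
up to $\tau_n$. These determine $\Gamma_J$. The destinations of the blocked steps
are conditionally independent, with laws $R(j,\cdot)$. So on $\Gamma_J$, with
conditional probability at least $c$, step $s_i$ has destination $j_{i+1}$ for
every $i$. For $j\notin a$, $\bar X(j)-X(j)$ decreases only when $X$ is blocked
at $j$. By induction on $i$, all of the steps $s_i$ are then extra, and
$D_{\tau_n}\ge1$. By the strong Markov property and Lemma \ref{l:W0}, $\bar X$
then avoids level $n$ forever with probability at least $1-W_1^a(0)$.
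\end{proof}

We also need two comparisons between $\log$-linear functions.

\begin{lemma}\label{l:stable}
Let $(q,M)$ be a pair with $M=M(q)$, and let $S=S(q)$. On $A_n$,
$F_{q,M}\le(h_S/h)^c\,h$ if $S\ne\emptyset$, and $F_{q,M}\le e^{-cn}h$ if
$S=\emptyset$.
\end{lemma}
\begin{proof}
Put $\Lambda=\Lambda(q)$ and $L=n-x(S)$. By \eqref{e:gap}, for $1<M'\le\bar M$,
\[
-M'\frac{\partial}{\partial M'}\log F_{q,M'}(x)
=n-|x|+\sum_j\frac{x(j)(1-q(j))}{1+(M'-1)q(j)}\ge cL.
\]
By \eqref{e:slack}, $g_{2\epsilon}(q,M)\ge c\Lambda$. The derivative of
$g_{2\epsilon}$ in $M$ is bounded, so $g_{2\epsilon}(q,M-c\Lambda)\ge0$ for a
smaller $c$. Proposition \ref{p:vertex} now gives
\begin{equation}\label{e:A}
F_{q,M}(x)\le e^{-c\Lambda L}h(x).
\end{equation}
Since $g_\epsilon(q,M)=0$, some $z(j)$ is at least $(1-\epsilon)/\rho>1$. If
$S=\emptyset$ this forces $\Lambda\ge c$, and \eqref{e:A} is the claim.

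If $S\ne\emptyset$, then $|g_\epsilon(q_S,M)|\le C\Lambda$ because $g_\epsilon$
is Lipschitz in $q$. So $|M-1/r_S|\le C\Lambda$ by \eqref{e:gS}. The expression
$\log F_{q,M}(x)=-L\log M+\sum_{j\notin S}x(j)\log z(j)$ is Lipschitz in
$(q|_{S^c},M)$ with constant $CL$. Hence $F_{q,M}(x)\le e^{C\Lambda L}h_S(x)$. A
weighted geometric mean of this bound and \eqref{e:A} eliminates $\Lambda L$.
\end{proof}

\begin{lemma}\label{l:add}
Let $S\in\Cl$ and $j\notin S$. If $r_{S\cup\{j\}}\ge r_S$, then
$h_S(x)\le e^{-cx(j)}h(x)$ on $A_n$. The hypothesis holds if $j$ is a bottleneck.
\end{lemma}
\begin{proof}
Let $S'=S\cup\{j\}$. We have $q_{S'}\ge q_S$ and $q_{S'}(j)=1>q_S(j)$. So
$h_{S'}(x)\ge F_{q_{S'},1/r_S}(x)\ge e^{cx(j)}h_S(x)$. Next,
\[
\frac1{r_S}-\frac1\rho
=\frac{\sum_{k\in S}(\mu_k-\nu_k/\rho)u_S(k)}{\lambda\cdot q_S}.
\]
The coefficients $\mu_k-\nu_k/\rho$ are nonnegative and vanish at bottlenecks.
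On $S$, $u_{S'}=1-Rq_{S'}\le u_S$. Adding a bottleneck therefore does not
increase the numerator or decrease the denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:error}]
Let $\alpha_*\doteq(\one,1/r_\N)$, where $\one=q_\N$. Fix a route
$J=(j_1,\dots,j_l)$ from $a$. Put $f_{l+1}\doteq p_n$ and
$f_i(x)\doteq P_x(\Gamma_{(j_i,\dots,j_l)})$. We claim that on $A_n$, $f_i$ is
bounded by a nonnegative combination, of total weight at most $n^C$, of functions
$F_{q,M}$ with $(q,M)\preceq\alpha_*$ and $q<1$ on $\{j_i,\dots,j_l\}$.

For $i=l+1$ this is Proposition \ref{p:tree}. Assume it for $i+1$, and let $s$ be
the first step blocked at $j_i$. Then
\[
f_i(x)=\E_x\big[f_{i+1}(X_s);\ s<\tau_n\wedge\tau_0\big].
\]
As $X_s(j_i)=0$, \eqref{e:same} lets us replace each $q$ in the bound for
$f_{i+1}$ by $B_{j_i}q$. This vector is less than $1$ at $j_i$, because
$R(j_i,j_{i+1})>0$ and $q(j_{i+1})<1$. Applying Proposition \ref{p:tree} to each
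term completes the induction.

Consider a pair $(q,M)$ in the bound for $f_1$. Since $1/r_\N=M(\one)$, in either
case of the definition of $\preceq$ we have $M=M(q'')$ for some $q''\ge q$ in
$Q_*$. Let $S=S(q'')$. On $J\cap S$ we have $q''=1$ and, by \eqref{e:gap},
$q\le1-c$. With Lemma \ref{l:stable} (and $\Delta_n^a\le Cn$ if $S=\emptyset$),
\[
F_{q,M}(x)\le e^{-cx(J\cap S)}F_{q'',M}(x)\le e^{-c\Delta_n^a(x)}h(x).
\]
Thus $P_x(\Gamma_J)\le n^Ce^{-c\Delta^a_n(x)}h(x)$.

Now let $S$ be the closure of a single bottleneck. Then $r_S=\rho$, so
\begin{equation}\label{e:rho}
\rho^n\le\rho^{x(S)}h_S(x)\le e^{-c\Delta_n^a(x)}h(x).
\end{equation}
Proposition \ref{p:events} and Theorem \ref{t:order} give the first assertion.
For $a=\{b\}$, each term in \eqref{e:Delta} is at least $cx(b)$. This is clear if
$b\in S$, and follows from Lemma \ref{l:add} if $b\notin S$.
\end{proof}

\section{Convergence - the exact range of initial conditions}\label{s:iff}

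Formulas \eqref{e:h} and \eqref{e:Delta} make sense for real $x$. The functions
\[
V(\xi)\doteq-\tfrac1n\log h(n\xi),\qquad
\Delta^a(\xi)\doteq\tfrac1n\Delta_n^a(n\xi)
\]
are continuous and do not depend on $n$. By \eqref{e:rho}, $V\le\log(1/\rho)$.
Call $S\in\Cl$ {\em optimal} at $\xi$ if $h_S(n\xi)=h(n\xi)$. The condition
$\Delta^a(\xi)>0$ says: {\em for each optimal $S$, every route from $a$ contains
a node $j\in S$ with $\xi(j)>0$.}

\begin{theorem}\label{t:iff}
Let $x_n\in\Z_+^d$ and $x_n/n\to\xi$, where $0<|\xi|<1$.
\begin{enumerate}
\item[(i)] If $\Delta^a(\xi)>0$, the relative error of $W_n^a(x_n)$ decays
exponentially in $n$. If $\Delta^a(\xi)=0$, then
$p_n(x_n)-W_n^a(x_n)\ge e^{-o(n)}p_n(x_n)$ for large $n$.
\item[(ii)] The relative error of $\max_iW^i_n(x_n)$ decays exponentially if and
only if $\Delta^{\{i\}}(\xi)>0$ for some $i$. This is the case whenever
$\xi(b)>0$ for some bottleneck $b$.
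\end{enumerate}
\end{theorem}

The proof uses two lower bounds on $P_x(\Gamma_J)$.

\begin{proposition}\label{p:lower}
For $0<|x|<n$ there is a route $J$ from $a$ with
$P_x(\Gamma_J)\ge n^{-C}e^{-C\Delta_n^a(x)}h(x)$.
\end{proposition}
\begin{proof}
Let $S,J$ attain the minimum in \eqref{e:Delta}. Since $S\in\Cl$, from every node
outside $S$ there is a route that avoids $S$. Rerouting $J$ at its first node
outside $S$, we may assume that $J\cap S$ is an initial segment of $J$. We
construct paths in $\Gamma_J$ in three stages.

First, use Lemma \ref{l:move} to make blocked steps at the nodes of $J\cap S$, in
order. Then move to a state $y$ at bounded distance from $x$ with $y(S)\ge1$ and
$|y|<n$. This has probability at least $e^{-C(1+x(J\cap S))}$.

Second, run $X$ from $y$ until $\sigma\doteq\tau_{n-1}$. By \eqref{e:F},
\begin{equation}\label{e:face}
h_S(w)\le e^{-cw(S^c)},\qquad w\in A_n.
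\end{equation}
Since $h_S$ is subharmonic and $h_S(0)\le r_Sh_S(y)$, for every $L>0$
\[
(1-r_S)h_S(y)\le P_y\big(\sigma<\tau_0,\ X_\sigma(S^c)\le L\big)
+e^{-cL}P_y(\sigma<\tau_0).
\]
Theorem \ref{t:order} gives $P_y(\sigma<\tau_0)\le Cp_n(y)\le n^Ch(x)$. Take
$L=C\log\big(nh(x)/h_S(x)\big)$ with $C$ large. Then the first probability on the
right is at least $ch_S(x)$.

Third, use Lemma \ref{l:move} to make blocked steps at the remaining nodes of $J$
and return to $X_\sigma$. Then let one customer arrive. This has probability at
least $e^{-C(1+L)}$. The product of the three bounds proves the claim.
\end{proof}

When $V(\xi)=\log(1/\rho)$, this bound does not beat the negative term in
Proposition \ref{p:events}. The next one does. Let $U$ be the set of nodes from
which a customer can visit a bottleneck, including the bottlenecks themselves.

\begin{proposition}\label{p:flat}
If $x_n/n\to\xi$, $0<|\xi|<1$ and $\xi(U)=0$, then
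$P_{x_n}(\Gamma_J)\ge c_\xi n^m\rho^n$ for every route $J$ and all large $n$,
where $c_\xi>0$.
\end{proposition}
\begin{proof}
No customer moves from $U^c$ to $U$. So $X|_U$ is a stable Jackson walk with the
same bottlenecks, and $J\cap U$ is an initial segment of $J$. Fix a small
$\delta<|\xi|/2$, and let $\sigma\le\tau_0$ be the first time that $X(U)=0$ and
$|X|\le\delta n$. By Theorem \ref{t:order} and (F2), the following hold with
probability tending to $1$: $\tau_0<\tau_n$; $\tau_0\le Cn$; and neither the
first passage of $X|_U$ to $0$ nor any of its first $Cn$ excursions from $0$
takes more than $\delta n/2$ steps. On this event $y=X_\sigma$ satisfies
\begin{equation}\label{e:y}
y(U)=0,\qquad \delta n/2\le|y|\le\delta n.
\end{equation}
For the walk restarted at $y$, let $\eta$ be the first time that $X(U^c)=0$.
Prescribe blocked steps along $J\cap U$ right after $\sigma$, and along $J-U$
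right after $\eta$. These do not move $X$ and cost a constant factor. Hence, with
the minimum taken over \eqref{e:y},
\begin{equation}\label{e:reduce}
P_{x_n}(\Gamma_J)\ge c\min_yP_y(\eta<\tau_n<\tau_0)
\ge c\min_y\big(p_n(y)-P_y(\tau_n<\eta)\big).
\end{equation}

From $y$ the excursions of $X|_U$ are independent and identically distributed,
with finite mean length (a step that stays at $0$ counts as an excursion).
Consider the event that the first $i-1$ excursions take at most $\delta n/4$
steps in total and the $i^{th}$ reaches level $n$. These events are disjoint,
and each implies $\tau_n<\tau_0$. By Markov's inequality and (F3), each has
probability at least $cn^{m-1}\rho^n$ for $i\le c\delta n$. So
$p_n(y)\ge c\delta n^m\rho^n$ for large $n$.

By (F1), the $U^c$ coordinates of the reversed walk evolve autonomously. As $\pi$
is a product measure, $X_k|_U$ is independent of $(X_i|_{U^c})_{i\le k}$ under
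$P_\pi$. Therefore
\[
P_\pi(|X_k|=n,\ \eta>k)\le Cn^{m-1}\rho^n\,
\E_\pi\big[\rho^{-X_k(U^c)};\ \eta>k\big]\le Cn^{m-1}\rho^ne^{-ck}.
\]
The last step uses H\"older's inequality, $\rho_j<\rho$ on $U^c$,
$\eta\le\tau_0$ and (F2). Sum over $k\ge n/2$ and divide by
$\pi(y)\ge ce^{-C\delta n}$. This gives
$P_y(\tau_n<\eta)\le Cn^{m-1}\rho^ne^{C\delta n-cn}$. For small $\delta$,
\eqref{e:reduce} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
The first claim of (i) follows from Theorem \ref{t:error}. Let $\Delta^a(\xi)=0$.
By Theorem \ref{t:order} and Proposition \ref{p:lower},
\[
\max_JP_{x_n}(\Gamma_J)\ge e^{-o(n)}p_n(x_n)=e^{-nV(\xi)+o(n)}.
\]
By Proposition \ref{p:events} it remains to show that $n^{m-1}\rho^n$ is of
smaller order than this maximum. That is clear if $V(\xi)<\log(1/\rho)$.
Otherwise $h_{\{b\}}(n\xi)\le\rho^n$ for every bottleneck $b$. This forces
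$\xi(U)=0$, and Proposition \ref{p:flat} applies.

For (ii), Proposition \ref{p:events} gives
$W_n^i\le\max_jW_n^j\le p_n+Cn^{m-1}\rho^n$. If $\Delta^{\{i\}}(\xi)>0$, both
outer terms have exponentially small relative error, by (i) and \eqref{e:rho}.
If $\Delta^{\{i\}}(\xi)=0$ for all $i$, apply (i) to each $i$.
\end{proof}

\section{A formula for arbitrary networks}\label{s:formula}

Let $\Ad$ be the family of nonempty $S$ such that $r_{S\cup\{j\}}<r_S$ for all
$j\notin S$. Then $\N\in\Ad\subset\Cl$. Put $z_S\doteq1+(1/r_S-1)q_S$. For
$S\in\Ad$ let $\phi=\phi^S$ solve
\[
\phi_j=r_S\mu_j\quad(j\in S),\qquad
\phi_j=\lambda_j+(\phi R)_j\quad(j\notin S).
\]
For $w\in\Z_+^{S^c}$, let $\theta_S(w)$ be the probability that
$|\bar X^S_k|\ne|\bar X^S_0|$ for all $k\ge1$, given $\bar X^S_0|_{S^c}=w$. Define
\begin{equation}\label{e:cS}
c_S\doteq\frac{r_S}{(1-r_S)\,\lambda\cdot q_S}\sum_w\theta_S(w)
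\prod_{j\notin S}\Big(1-\frac{\phi_jz_S(j)}{\mu_j}\Big)
\Big(\frac{\phi_j}{r_S\mu_j}\Big)^{w(j)}.
\end{equation}
We show below that the series converges geometrically.

\begin{theorem}\label{t:formula}
For each $\delta>0$ there are $c_\delta,C_\delta>0$ such that
\[
\Big|p_n(x)-\sum_{S\in\Ad}c_Sh_S(x)\Big|\le C_\delta e^{-c_\delta n}p_n(x)
\]
whenever $\min_jx(j)\ge\delta n$ and $|x|\le(1-\delta)n$.
\end{theorem}

For $S\in\Cl$ let $P^S$ be the measure under which the increments are independent
with law $p^S(j,k)\doteq p(j,k)z_S(k)/z_S(j)$. This is a probability law because
$g_0(q_S,1/r_S)=0$. Let $E_S\doteq\{j:u_S(j)>0\}$. These are the nodes of $S$
that can send a customer out of $S$ in one step. At every other node the total
service probability is still $\mu_j$. Hence, for a stopping time $t$ of $X$ and
an event ${\mathcal E}\subset\{t<\infty\}$ determined by the path up to $t$,
\begin{equation}\label{e:twist}
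\E_x[h_S(X_t);{\mathcal E}]=h_S(x)P_x^S({\mathcal E}),
\end{equation}
provided that on ${\mathcal E}$ the nodes of $E_S$ are nonempty before $t$. For
$\bar X^S$ the same identity holds with no proviso.

\subsection{The walk with the constraints of $S$ removed}

\begin{proposition}\label{p:renewal}
For $S\in\Ad$ and $y\in A_n$,
$\ |W_n^S(y)/h_S(y)-c_S|\le Ce^{Cy(S^c)-c(n-|y|)}$.
\end{proposition}
\begin{proof}
If $q=1$ on $S$, then
$\phi\cdot u_q-\lambda\cdot q=\sum_{j\in S}(\phi-\phi R-\lambda)_j$. This does not
depend on $q$ and vanishes for $q=q_S$. So $\phi\cdot u_q=\lambda\cdot q$ for all
such $q$. For $j\notin S$ and $S'=S\cup\{j\}$, the choice $q=q_{S'}$ gives
\[
(r_{S'}-r_S)\,\mu\cdot u_{S'}=(\phi_j-r_S\mu_j)u_{S'}(j).
\]
Hence $\phi_j<r_S\mu_j$, and \eqref{e:cS} converges geometrically. The choice
$q=\one$ gives $\sum_j\phi_jR(j,0)=\sum_j\lambda_j$.

Under $P^S$, $\Xi\doteq\bar X^S|_{S^c}$ is a Jackson walk with service rates
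$\mu_j$. Substitution in its traffic equations shows that its total arrival rates
are $\phi_jz_S(j)$. These are less than $\mu_j$, since $z_S\le1/r_S$. Let
$\tilde\pi$ be its stationary law. In stationarity the mean increment of
$Z_k\doteq|\bar X^S_k|-|\bar X^S_0|$ is
\[
v\doteq\sum_j\lambda_jz_S(j)-\sum_j\phi_jR(j,0)=(1/r_S-1)\lambda\cdot q_S>0.
\]

Under $P$, $|\bar X^S|$ visits $n$ only finitely often. Indeed, after each visit
it drops to $n-1$ within $d$ steps and never returns, with probability at least
$c$ (Lemma \ref{l:W0}). Decompose according to the last visit and use
\eqref{e:twist}. With $l=n-|y|$,
\begin{equation}\label{e:last}
\frac{W_n^S(y)}{h_S(y)}=\sum_{k\ge0}\E^S_y[f(\Xi_k);Z_k=l],\qquad
f(w)\doteq\theta_S(w)\prod_{j\notin S}\big(r_Sz_S(j)\big)^{-w(j)}.
\end{equation}
By definition $c_S=\tilde\pi(f)/v$. Since $\phi_j<r_S\mu_j$, we have
$\tilde\pi(f^{1+c})<\infty$ for some $c>0$. Let $\eta$ be the first $k\ge1$ with
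$\Xi_k=0$ (so $\eta=1$ if $S=\N$). The law of $\Xi$ started at $w$ is at most
$1/\tilde\pi(w)$ times its stationary law. H\"older's inequality and (F2) give
\begin{equation}\label{e:cycle}
\E^S_y[1+f(\Xi_k);\eta>k]\le Ce^{Cy(S^c)-ck}.
\end{equation}
The part of \eqref{e:last} with $k<\eta$ involves only $k\ge l$, so it is at most
$Ce^{Cy(S^c)-cl}$. The rest equals
\[
\sum_{i\in\Z}\beta(i)\,\E^S_y\,{\mathcal U}(l-Z_\eta-i),\qquad
\beta(i)\doteq\E^S_0\sum_{k<\eta}f(\Xi_k)1_{\{Z_k=i\}}\le Ce^{-c|i|}.
\]
Here ${\mathcal U}(i)$ is the expected number of visits to $i$ of the random walk
started at $0$ whose steps have the $P_0^S$ law of $Z_\eta$. These steps have mean
$v/\tilde\pi(0)>0$ and a moment generating function that is finite near $0$. They
equal $1$ with positive probability (an arrival is routed to $S$). For such a walk
${\mathcal U}$ is bounded, and Stone's renewal theorem \cite{St} gives
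$|{\mathcal U}(i)-\tilde\pi(0)/v|\le Ce^{-ci}$ for $i\ge0$, hence for all
$i\in\Z$. Finally $\sum_i\beta(i)=\tilde\pi(f)/\tilde\pi(0)$. Taking $c$ small
and using \eqref{e:cycle} with $Z_\eta\le\eta$ completes the proof.
\end{proof}

\subsection{Superposition}

\begin{proof}[Proof of Theorem \ref{t:formula}]
We may assume that $n$ is large. Call a quantity {\em negligible} if it is
$O(e^{-c'n}h(x))$, with constants depending only on $p$ and $\delta$. By Theorem
\ref{t:order} it suffices to show that the error is negligible.

Let $K=\lfloor\kappa n\rfloor$, where $\kappa<\delta/2$ is fixed in Step 3, and
let $\sigma\doteq\tau_{n-K}$. For $S\in\Cl$ define a measure on the paths of $X$
stopped at $\sigma$ by
\[
\ms_S({\mathcal E})\doteq\E_x[h_S(X_\sigma);{\mathcal E},\ \sigma<\tau_0].
\]
With $\Psi\doteq p_n/\sum_{S\in\Cl}h_S\le n^C$, the Markov property gives
\begin{equation}\label{e:mix}
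p_n(x)=\sum_{S\in\Cl}\int\Psi(X_\sigma)\,d\ms_S.
\end{equation}

{\em Step 1: the nodes of $E_S$ stay far from empty.} Let $\kappa'<\delta/2$, and
let $\zeta$ be the first time that $X(j)\le\kappa'n$ for some $j\in E_S$. Note
that $\zeta\le\tau_0$. By (F2) choose $N=Cn$ with $P_x(\tau_0>N)$ negligible. Put
$G_S\doteq\{\sigma<\zeta,\ \sigma\le N\}$. We claim that for small $\kappa'$
\begin{equation}\label{e:G}
\ms_S(G_S^c)\text{ and }h_S(x)P_x^S(G_S^c)\text{ are negligible.}
\end{equation}
By \eqref{e:twist} and $h_S\le1$, the event $\{\sigma\wedge\zeta>N\}$ contributes
at most $P_x(\tau_0>N)$ to each. It remains to treat $\{\zeta\le\sigma\wedge N\}$.

Choose $M<1/r_S$, depending on $\delta$, so close to $1/r_S$ that $(q_S,M)$ is a
pair and
\[
F_{B_jq_S,M}(x)\le e^{-c\delta n}(Mr_S)^{-n}h_S(x)\le h(x),\qquad j\in E_S.
\]
On $A_{n-K}$, \eqref{e:F} gives $h_S\le(Mr_S)^KF_{q_S,M}$. So by \eqref{e:prop},
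for $y\in A_{n-K}$, both $h_S(y)$ and $\E_y[h_S(X_\sigma);\sigma<\tau_0]$ are at
most
\[
n^C(Mr_S)^K\big(F_{q_S,M}(y)+h(y)\big).
\]
At $y=X_\zeta$ we have $F_{q_S,M}(y)\le e^{C\kappa'n}F_{B_jq_S,M}(y)$ for some
$j\in E_S$. Apply \eqref{e:prop} again, at the time $\zeta\wedge\sigma$. By the
Markov property and by \eqref{e:twist} at $\zeta$, respectively, the remaining
contributions to the two quantities in \eqref{e:G} are at most
$n^Ce^{C\kappa'n}(Mr_S)^Kh(x)$. This is negligible for small $\kappa'$, which
proves \eqref{e:G}.

By \eqref{e:twist} and \eqref{e:G}, the total mass of $\ms_S$ is $h_S(x)$ up to a
negligible error. If $S\in\Cl-\Ad$, then $h_S(x)$ is negligible by Lemma
\ref{l:add}. In view of \eqref{e:mix}, it now suffices to show for $S\in\Ad$ that
$\Psi(X_\sigma)-c_S$ is exponentially small off an event of negligible
$\ms_S$-measure.

{\em Step 2: $h_S$ dominates at $X_\sigma$.} The laws $p^S$, $S\in\Cl$, are
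distinct, because $p^S$ determines $z_S$ and $S$ is the set where $z_S$ is
maximal. The first $\lfloor\delta n/4\rfloor$ steps are executed and precede
$\sigma$. Let $T_S$ be the event that their empirical law lies in a small fixed
neighborhood of $p^S$. We can take the $T_S$ disjoint, and
$P^S(T_S^c)\le Ce^{-c_0n}$ with $c_0>0$ depending only on $p$ and $\delta$. By
Step 1, $\ms_S(T_S^c)$ is negligible. For $S'\in\Cl-\{S\}$,
\[
\ms_S\big(T_S,\ h_{S'}(X_\sigma)\ge e^{-c'n}h_S(X_\sigma)\big)
\le e^{c'n}\ms_{S'}(T_{S'}^c),
\]
which is negligible for small $c'>0$. Thus, off an event of negligible
$\ms_S$-measure, $G_S\cap T_S$ occurs and $y=X_\sigma$ satisfies
$h_{S'}(y)\le e^{-c'n}h_S(y)$ for all such $S'$.

Every route from $S$ meets $E_S$, so $\Delta_n^S(y)\ge(c'\wedge\kappa')n$. By
Theorem \ref{t:error}, $\Psi(y)$ differs from $W_n^S(y)/h_S(y)$ by an
exponentially small amount. Also $r_\N^K=h_\N(y)\le h_S(y)$, so \eqref{e:face}
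gives
\begin{equation}\label{e:CK}
X_\sigma(S^c)\le CK.
\end{equation}

{\em Step 3: every $j\notin S$ empties by time $\sigma$.} Let $S'$ be the closure
of $S\cup\{j\}$. Then $S'\ne S$ and $E_{S'}\subset E_S\cup\{j\}$. Let
${\mathcal E}$ be the event that $G_S\cap T_S$ and \eqref{e:CK} occur while $j$
stays nonempty up to $\sigma$. On ${\mathcal E}$,
\[
h_{S'}(X_\sigma)\ge\bar M^{-K-X_\sigma(S^c)}\ge e^{-C_3K}h_S(X_\sigma),
\]
where $C_3$ depends only on $p$. Identity \eqref{e:twist} for $S'$ yields
\[
\ms_S({\mathcal E})\le e^{C_3K}h_{S'}(x)P^{S'}(T_{S'}^c)\le Ce^{C_3K-c_0n}h(x).
\]
We fix $\kappa$ so that $C_3\kappa<c_0/2$; neither constant depends on $\kappa$
or $\kappa'$. Then $\ms_S({\mathcal E})$ is negligible.

{\em Step 4: the nodes outside $S$ stay nearly empty.} On $G_S$, $X|_{S^c}$
agrees up to time $\sigma$ with the walk $\Xi$ of Proposition \ref{p:renewal}. Let
$\tilde R$ be the routing matrix of $\Xi$ under $P^S$. Let $L_k(j)$ count its
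steps blocked at $j$ up to time $k$. Then $\Xi_k-L_k(\mathrm{Id}-\tilde R)$ is an
affine function of $k$ plus a martingale with bounded increments, and $L(j)$
increases only when $\Xi(j)=0$. So $\Xi$ is the image of this sum under the
oblique reflection map. That map is Lipschitz in the supremum norm
\cite[Chapter 7]{CY}. Let $\chi^w$ be the image of the affine function alone,
with initial point $w=x|_{S^c}$. By Azuma's inequality, for each $\varepsilon>0$,
\[
\max_{k\le N,\ j\notin S}|\Xi_k(j)-\chi^w_k(j)|\le\varepsilon n
\]
except on an event of exponentially small $P^S$ probability. By \eqref{e:twist},
we may assume this bound for $X|_{S^c}$ up to time $\sigma$.

The fluid limit $\chi^w_t$ is nondecreasing in $w$, because the walk is (by the
comparison in Section \ref{s:error}). By scaling, $\chi_t^w/t=\chi_1^{w/t}$, so
this quotient is nonincreasing in $t$. By Step 3, each $j\notin S$ is empty at
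some time $s\in[\delta n,\sigma]$. Therefore
\[
X_\sigma(j)\le\varepsilon n+\frac\sigma s\chi_s^w(j)
\le\varepsilon n\Big(1+\frac N{\delta n}\Big).
\]
For small $\varepsilon$, Proposition \ref{p:renewal} with $n-|X_\sigma|=K$ shows
that $W_n^S(X_\sigma)/h_S(X_\sigma)-c_S$ is exponentially small. By Step 2 so is
$\Psi(X_\sigma)-c_S$, as required.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Tandem networks}
Here $\Cl$ consists of the sets $S=\{1,\dots,k\}$, and
$h_S(x)=\rho_k^{\,n-x(S)}$. Such a set is in $\Ad$ exactly when $\mu_k<\mu_j$ for
all $j>k$. The only route from node $1$ is $(1,\dots,d)$. All vectors in $Q_*$
take values in $\{0,1\}$, so only $q=0$ appears in the bound for $f_1$ in the
proof of Theorem \ref{t:error}. As $M\ge1/\rho$ there, we get
\[
|p_n(x)-W_n^1(x)|\le n^C\rho^n,\qquad 0<|x|<n.
\]
With Theorem \ref{t:order}, this gives the relative error bound of
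\cite[Theorem 1.1]{S21}, with a power of $n$ in place of the factor
$\rho^{-\epsilon n}$. Moreover $\Delta^{\{1\}}(\xi)>0$ exactly when
$V(\xi)<\log(1/\rho)$, which is the region in that theorem. By Theorem
\ref{t:iff}, exponential decay fails at every other $\xi$ with $0<|\xi|<1$.

\subsection{The width of the boundary layer}
Take two tandem queues with $\mu_1<\mu_2$, so that $b=1$. By \cite{S15},
\[
W^1_n(x)=\rho_2^{n-|x|}+\frac{\mu_2-\lambda_1}{\mu_2-\mu_1}
\Big(\rho_1^{n-x(1)}-\rho_2^{n-|x|}\rho_1^{x(2)}\Big).
\]
Choose $s>0$ with $\rho_2^{1-s}<\rho_1$. Let $x_n(2)=\lfloor sn\rfloor$ and
$x_n(1)=\lfloor\log n/(2\log(1/\rho))\rfloor$. Then
$W_n^1(x_n)\le C\sqrt n\rho^n$, while $p_n(x_n)\ge cn\rho^n$ by Proposition
\ref{p:flat}. The relative error tends to $1$ although $x_n(b)$ has order
$\log n$. So a positive power of $n$ is needed in \eqref{e:main}.

\subsection{Networks with an exit at every node}
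Suppose that $p(j,0)>0$ for all $j$, as for parallel queues. Then every nonempty
set is in $\Cl$, and every single node is a route. So corner $i$ gives
exponentially small relative error at $\xi$ if and only if $\xi(i)>0$ and $i$
belongs to every optimal set. Since $u_S>0$ on $S$, we have $r_S<\rho$ unless $S$
consists of bottlenecks. For small $\xi$, all optimal sets therefore consist of
bottlenecks. If some node is not a bottleneck, take a small $\xi\ne0$ that
vanishes at the bottlenecks. Then no corner works at $\xi$, and neither does
$\max_iW_n^i$.

\section{Conclusion}

Three questions remain. First, Theorem \ref{t:iff} decides when the decay rate of
the relative error is positive, but we have not computed that rate. Second, the
constants $c_S$ are given by geometrically convergent series of escape
probabilities that do not depend on $n$; we do not have a closed form for them in
general. Third, at the boundary points where every corner fails, and at $\xi=0$,
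Theorem \ref{t:order} determines $p_n$ only up to a power of $n$. Proposition
\ref{p:flat} shows that a version of Theorem \ref{t:formula} valid on the whole
boundary must contain polynomial factors.

\end{document}
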